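\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\ccat}{c-cat}
\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\Out}{Out}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem \ref{main}}
\newtheorem*{thmB}{Theorem \ref{conical}}
\newtheorem*{thmC}{Theorem \ref{out}}
\theoremstyle{definition}
\newtheorem{mdef}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{msc}{Mathematics Subject Classification (2020)}
\newtheorem*{keywords}{Keywords}

\title{Coarse category, asymptotic dimension and combable balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the finitely generated groups whose coarse
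Lusternik--Schnirelmann category is at most their asymptotic dimension.
The inequality holds for every infinite group with at most two ends whose
balls can be combed with uniform control. Every other infinite group has
infinite category. We show that one-ended Helly groups and
$\mathrm{CAT}(0)$ groups have finite category, and that $\Out(F_n)$ has
combable balls despite its exponential Dehn function.
\end{abstract}

\begin{msc}
20F65, 20F69, 55M30, 20E36.
\end{msc}
\begin{keywords}
Coarse homotopy, Lusternik--Schnirelmann category, asymptotic dimension,
combings, sphere systems.
\end{keywords}

\section*{Introduction}

Let $\Gamma$ be an infinite finitely generated group. De Saha \cite{DeS}
defined its coarse Lusternik--Schnirelmann category $\ccat(\Gamma)$ as the
least $k$ such that $\Gamma$ is a union of $k+1$ subsets, each of which can
be deformed into a ray by a coarse homotopy. He proved the coarse analogue
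\begin{equation}\label{ineq}
\ccat(\Gamma)\leq\asdim(\Gamma)
\end{equation}
of the classical bound of category by dimension, assuming that $\Gamma$ is
bicombable, one-ended and semistable at infinity. He also proposed proving
finiteness of $\ccat$ as a first step towards finiteness of the asymptotic
dimension, and named Helly groups and $\Out(F_n)$ as the groups of interest.

This raises two problems: to find the groups for which \eqref{ineq} holds,
and to prove that $\ccat$ is finite without knowing that $\asdim$ is.

The first problem is governed by a condition which we call having
\emph{combable balls} (Definition \ref{defballs}). It asks for contractions
of all balls which share one control function, but which may take arbitrarily
long. Property $(*)$ of \cite{DeS} is the stronger condition in which the
time is bounded by the radius. Our main result gives a complete answer.

\begin{thmA}
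Let $\Gamma$ be an infinite finitely generated group. If $\Gamma$ has at most
two ends and has combable balls, then $\ccat(\Gamma)\leq\asdim(\Gamma)$.
In all other cases $\ccat(\Gamma)=\infty$.
\end{thmA}

So semistability is not needed, and the bicombing can be replaced by a
condition which is also necessary. A group of finite category is of type
$F_\infty$ and has at most exponential Dehn function. In particular
\eqref{ineq} fails for the Baumslag--Gersten group, although this group is
one-ended, semistable at infinity, of finite asymptotic dimension, and has a
finite aspherical presentation.

For Helly groups we solve the second problem as well.

\begin{thmB}
Let $\Gamma$ be a finitely generated group with one or two ends which is
quasi-isometric to a space with a conical bicombing. Then
$\ccat(\Gamma)<\infty$. If $\Gamma$ acts properly and cocompactly on a
contractible simplicial complex of dimension $d$, then $\ccat(\Gamma)\leq d$.
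\end{thmB}

This covers the Helly groups, $\mathrm{CAT}(0)$ groups and hierarchically
hyperbolic groups with one or two ends. Those with infinitely many ends have
infinite category by Theorem \ref{main}.

For $n\geq3$ the Dehn function of $\Out(F_n)$ is exponential \cite{BV,HM},
which rules out property $(*)$. The weaker condition nevertheless holds.

\begin{thmC}
The group $\Out(F_n)$ has combable balls for every $n\geq2$. For $n\geq3$ it
satisfies $\ccat(\Out(F_n))\leq\asdim(\Out(F_n))$.
\end{thmC}

The proof runs Hatcher's sphere surgery \cite{Hat} on all sphere systems at
once, in an order prescribed by a measure on the ends of the free group.
For $\Out(F_n)$ we obtain only the inequality. We do not prove that either
side is finite, and we do not construct a combing of the whole group.

Sections \ref{sec:cat} and \ref{sec:balls} set up coarse category and combable
balls. Section \ref{sec:nec} derives the necessary conditions for finite
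category. Section \ref{sec:sparse} contains a criterion for a set to be
deformable into a ray, which gives Theorem \ref{main} in Section
\ref{sec:asdim} and Theorem \ref{conical} in Section \ref{sec:conical}.
Section \ref{sec:out} treats $\Out(F_n)$. In Section \ref{sec:cup} we use
products at infinity to show that the upper bounds are sharp up to one.

Throughout, groups carry word metrics, $|x|$ is the word length, $B_R$ is the
closed ball of radius $R$ about the identity, and $0\in\N$. Products of metric
spaces carry the sum metric.

\tableofcontents

\section{Coarse homotopy and category}\label{sec:cat}

Let $\rho:\R_+\to\R_+$ be nondecreasing. A map $f$ of metric spaces is
\emph{$\rho$-controlled} if $d(f(x),f(y))\leq\rho(d(x,y))$ for all $x,y$.
It is \emph{coarse} if it is $\rho$-controlled for some $\rho$ and is proper,
meaning that preimages of bounded sets are bounded.

\begin{mdef}[{\cite{MNS}, \cite[Section 2]{DeS}}]
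For a coarse map $p:A\to\R_+$ put $I_pA=\{(x,t)\in A\times\R_+ : t\leq p(x)\}$.
A subset $A$ of a metric space $X$ is \emph{categorical} if there are coarse
maps
\[
p,j:A\to\R_+,\qquad \alpha:\R_+\to X,\qquad H:I_pA\to X
\]
with $H(x,0)=x$ and $H(x,p(x))=\alpha(j(x))$. The number $\ccat(X)$ is the
least $k$ such that $X$ is a union of $k+1$ categorical subsets, and is
$\infty$ if there is no such $k$.
\end{mdef}

Coarse category is a coarse homotopy invariant \cite[Section 2]{DeS}. We may
therefore compute $\ccat(\Gamma)$ in $\Gamma$ itself or in any proper geodesic
space on which it acts geometrically.

It is convenient to continue the homotopy along the ray.

\begin{lem}\label{track}
For a categorical set $A$ as above, the following map is coarse:
\[
G:A\times\R_+\to X,\qquad
G(x,t)=\begin{cases}H(x,t)&t\leq p(x),\\
\alpha(j(x)+t-p(x))&t\geq p(x).\end{cases}
\]
\end{lem}

\begin{proof}
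Each of the two formulas defines a coarse map on its domain, so $G$ is proper.
If $t\leq p(x)$ and $t'\geq p(x')$, then
\[
|t-p(x)|+|t'-p(x')|\leq|t-t'|+|p(x)-p(x')|.
\]
Passing through $(x,p(x))$ and $(x',p(x'))$ therefore bounds
$d(G(x,t),G(x',t'))$ in terms of $d(x,x')+|t-t'|$.
\end{proof}

\section{Combable balls}\label{sec:balls}

\begin{mdef}\label{defballs}
A \emph{$\rho$-contraction} of a subset $F$ of a metric space $X$ is a
$\rho$-controlled map $h:F\times\N\to X$ such that $h(x,0)=x$ for all $x$ and
$h$ is constant on $F\times\{t\geq T\}$ for some $T$. We call $T$ a
\emph{duration} of $h$. The space $X$ has \emph{combable balls} if there is one
function $\rho$ such that every finite subset has a $\rho$-contraction.
\end{mdef}

For a group it suffices to contract the balls $B_R$. The property is a
quasi-isometry invariant. Indeed, if $\phi:X'\to X$ and $\psi:X\to X'$ are
quasi-inverse quasi-isometries and $h$ contracts $\phi(F)$, then
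$(x,t)\mapsto\psi h(\phi(x),t)$ contracts $F$ after a uniformly bounded change
at time $0$.

\begin{example}
A synchronous combing, with no restriction on the lengths of its paths, gives
contractions of finite sets by reversing time. So combable groups in the sense
of \cite{Alo,EW} have combable balls. The coarsely contractible groups of
\cite{Wul} have them by restriction.
\end{example}

\begin{example}
Suppose that $X$ has a continuous null-homotopy through $L$-Lipschitz maps,
for a fixed $L$. For a finite set $F$, subdivide time so that each point of $F$
moves at most $1$ in each step. This shows that $X$ has combable balls. For
the Heisenberg group one can use the dilations. For $\R^k\rtimes\R^l$ one can
scale the first factor to zero and then the second. So lattices in
$\mathrm{Nil}$ and $\mathrm{Sol}$ have combable balls.
\end{example}

The usual consequences of a combing only involve finite sets. The first
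argument below is the passage from a controlled contraction to a contraction
of Rips complexes, as in \cite{Alo} and \cite[Section 9]{Wul}. The second is
the standard counting argument for combable groups.

\begin{prop}\label{conseq}
A finitely generated group with combable balls is of type $F_\infty$, and its
Dehn function is at most exponential.
\end{prop}

\begin{proof}
Let $P_r(\Gamma)$ be the Rips complex, whose simplices are the finite sets of
diameter at most $r$. Put $r'=\max\{r,\rho(r+1)\}$, and let $h$ be a
$\rho$-contraction of a finite set $F$. The maps $h(\cdot,t)$ are simplicial
maps $P_r(F)\to P_{r'}(\Gamma)$, and consecutive ones are contiguous. Thus
$P_r(\Gamma)\to P_{r'}(\Gamma)$ is null-homotopic on every finite subcomplex.
Brown's criterion \cite{Bro} shows that $\Gamma$ is of type $F_\infty$.

Let $c\geq\max\{1,\rho(1)\}$ be an integer. Take as relators all words of length
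at most $4c$ that represent the identity, and spell each element of $B_c$ by a
fixed geodesic word. Let $x_0,\dots,x_n=x_0$ be a loop in the Cayley graph and
let $h$ contract its vertices. The tuples
\[
u_t=\bigl(h(x_{i-1},t)^{-1}h(x_i,t)\bigr)_{1\leq i\leq n}\in B_c^{\,n}
\]
spell loops, and $u_t$ is eventually trivial. The loops spelled by $u_t$ and
$u_{t+1}$ cobound an annulus of $n$ relators. After deleting the stretches
between repeated tuples, at most $|B_c|^n$ steps remain. The original loop
therefore has area $O(n|B_c|^n)$.
\end{proof}

\section{Groups of finite category}\label{sec:nec}

Write $N_r(A)$ for the closed $r$-neighbourhood of $A\subset\Gamma$. Call $A$
\emph{large} if, for some $r$, the set $N_r(A)$ contains balls of every radius.
The next lemma is the familiar partition regularity of piecewise syndetic sets.

\begin{lem}\label{large}
If $\Gamma=A_0\cup\dots\cup A_k$, then some $A_i$ is large.
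\end{lem}

\begin{proof}
It suffices to show that if $A\cup A'$ is large and $A$ is not, then $A'$ is
large. Choose $r$ such that $N_r(A\cup A')$ contains balls of every radius, and
$R$ such that $N_r(A)$ contains no ball of radius $R$. Suppose that
$gB_{m+R}\subset N_r(A\cup A')$. Every $x\in gB_m$ is within $R$ of a point
outside $N_r(A)$, and that point lies in $N_r(A')$. Hence
$gB_m\subset N_{r+R}(A')$.
\end{proof}

\begin{thm}\label{necessary}
If $\ccat(\Gamma)<\infty$, then $\Gamma$ has at most two ends and has combable
balls.
\end{thm}

\begin{proof}
Let $A_0,\dots,A_k$ be a categorical cover and let $K$ be a finite set. Let
$G$ be the map of Lemma \ref{track} for $A_i$. The sequences
$(G(x,t))_{t\in\N}$ have steps of length at most some $c$. Since $G$ is proper,
they avoid $N_c(K)$ for all but finitely many $x\in A_i$. All such $x$ lie in
the component of $\Gamma\setminus K$ containing the tail of the ray of $A_i$.
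So $\Gamma\setminus K$ has at most $k+1$ unbounded components. A finitely
generated group with finitely many ends has at most two.

By Lemma \ref{large}, some member $A$ of the cover is large, say with constant
$r$. Let $p,j,\alpha,H$ be its data, and let $F\subset\Gamma$ be finite. After
a left translation we may assume that $F\subset N_r(A)$. For $x\in F$ choose
$\bar x\in A$ with $d(x,\bar x)\leq r$. Choose an integer $T\geq1$ with
$T\geq p(\bar x)$ for all $x\in F$. Put $h(x,0)=x$ and
\[
h(x,t)=\begin{cases}
H(\bar x,\min\{t,p(\bar x)\})&1\leq t\leq T,\\
\alpha(\max\{j(\bar x)-(t-T),0\})&t\geq T.
\end{cases}
\]
The formulas agree at $t=T$, and $h$ is eventually equal to $\alpha(0)$. Taking
a minimum or a maximum is a Lipschitz operation. So $h$ has a control function
depending only on $r$ and on control functions of $p,j,\alpha,H$. In particular
it does not depend on $F$.
\end{proof}

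\begin{example}
The Baumslag--Gersten group
\[
\Gamma=\langle a,t\mid (tat^{-1})\,a\,(tat^{-1})^{-1}=a^2\rangle
\]
is a torsion-free one-relator group, so its presentation is aspherical. It has
two generators and is not free, so it is one-ended by the theorems of Grushko
and Stallings. It is semistable at infinity \cite{MT} and has asymptotic
dimension at most two \cite{Tse}. Its Dehn function grows faster than every
iterated exponential \cite{Ger}. Theorem \ref{necessary} and Proposition
\ref{conseq} give $\ccat(\Gamma)=\infty$.
\end{example}

\section{Sparse unions}\label{sec:sparse}

Both upper bounds rest on the following criterion. Its proof moves each piece
to the ray along a path of its own. No homotopy between two such paths is
required, which is why semistability does not enter.

\begin{prop}\label{sparse}
Let $\Gamma$ be one-ended, and let $(P_i)$ be a family of disjoint nonempty
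finite subsets with the following properties.
\begin{enumerate}
\item[(a)] For each $r$, only finitely many pairs $i\neq i'$ satisfy
$d(P_i,P_{i'})\leq r$.
\item[(b)] There are $\rho$ and an integer $C\geq1$ such that each $P_i$ has a
$\rho$-contraction $h_i$, to a point $z_i$, with $h_i(x,t)=z_i$ whenever
$t\geq C(1+|x|)$.
\item[(c)] Every bounded set meets the images of only finitely many $h_i$.
\end{enumerate}
Then $A=\bigcup_iP_i$ is categorical.
\end{prop}

\begin{proof}
Fix a geodesic ray starting at the identity, and let $\alpha(s)$ be its vertex
of length $\lfloor s\rfloor$. We first join $z_i$ to this ray.

For each $m$, the set $\Gamma\setminus B_m$ has one unbounded component, and
the complement of that component is finite. So there are integers $R_m>m$ and
$\ell_m$ such that every point of length $R_m$ is joined to $\alpha(R_m)$ by a
path of length at most $\ell_m$ avoiding $B_m$. Let $m_i$ be the largest $m$
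with $R_m+\ell_m\leq|z_i|$, and put $r_i=R_{m_i}$. Follow a geodesic from $z_i$
towards the identity as far as the sphere of radius $r_i$, and then follow one
of the paths just chosen to $\alpha(r_i)$. This gives a path $w_i$ of length at
most $2|z_i|$ which avoids $B_{m_i}$.

By (c), the number $m_i$ exists for all but finitely many $i$, and it tends to
infinity. For the exceptional indices let $w_i$ be a geodesic to the identity
and put $r_i=0$. Parametrize each $w_i$ by arc length, and extend it constantly
to $\N$.

Put $N(x)=C(1+|x|)$. For $x\in P_i$ we have $|z_i|\leq|x|+\rho(1)N(x)$. So there
is an integer $C'$, independent of $i$ and $x$, such that
$p(x):=C'N(x)\geq N(x)+2|z_i|$. For $x\in P_i$ define $j(x)=r_i$ and
\[
H(x,t)=\begin{cases}h_i(x,\lfloor t\rfloor)&t\leq N(x),\\
w_i(\lfloor t\rfloor-N(x))&N(x)\leq t\leq p(x).\end{cases}
\]
Then $H(x,0)=x$ and $H(x,p(x))=\alpha(j(x))$, and $p$ is coarse.

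The function $N$ is Lipschitz. As in Lemma \ref{track}, the restrictions of $H$
to the sets $I_pP_i$ therefore have a common control function. The map $j$ is
constant on each $P_i$. By (a), pairs of points at distance at most $r$ in
different pieces involve only finitely many pieces, and on these $H$ and $j$
have bounded image. Hence $H$ and $j$ are controlled.

Finally, each $I_pP_i$ is bounded, and a bounded set meets only finitely many
of the paths $w_i$ and of the images of the $h_i$. So $H$ is proper. The map
$j$ is proper because $r_i$ tends to infinity.
\end{proof}

\section{Comparison with asymptotic dimension}\label{sec:asdim}

The condition $\asdim(\Gamma)\leq d$ means that for each $r$ there is a cover of
$\Gamma$ by $d+1$ families of uniformly bounded sets, such that distinct members
of one family are at distance greater than $r$. We splice such covers along
very wide annuli. Covers whose scale grows towards infinity are also the basis
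of the bound for the dimension of the Higson corona in \cite{DKU}. Here the
scale must grow so slowly that the contractions have time to finish.

\begin{thm}\label{main}
Let $\Gamma$ be an infinite finitely generated group. If $\Gamma$ has at most
two ends and has combable balls, then $\ccat(\Gamma)\leq\asdim(\Gamma)$.
In all other cases $\ccat(\Gamma)=\infty$.
\end{thm}

\begin{proof}
The second assertion is Theorem \ref{necessary}. A two-ended group is
quasi-isometric to $\R$, which is a union of two rays, so it satisfies
$\ccat(\Gamma)\leq1=\asdim(\Gamma)$. Assume now that $\Gamma$ is one-ended,
that its balls have $\rho$-contractions, and that $d=\asdim(\Gamma)$ is finite.

Put $r_0=1$. Given $r_k$, choose families
$\mathcal U_k^0,\dots,\mathcal U_k^d$ as above for $r=r_k$, whose members have
diameter at most $D_k$, where $D_k\geq r_k$. Put $r_{k+1}=3D_k$. Let $T_k$ be a
duration of a $\rho$-contraction of $B_{3D_k}$. Put $R_0=0$ and choose
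$R_k$ for $k\geq1$ so that
\begin{equation}\label{radii}
R_k>R_{k-1}+3D_{k-1},\qquad R_k\geq D_k+(1+\rho(1))T_k+k.
\end{equation}

Fix a colour $c\in\{0,\dots,d\}$. A \emph{cell of level $k$} is a nonempty set
\[
U\cap\{x: R_k\leq|x|<R_{k+1}\},\qquad U\in\mathcal U_k^c.
\]
Let $A_c$ be the union of all cells. The sets $A_0,\dots,A_d$ cover $\Gamma$,
and we show that $A_c$ is categorical.

Link a cell of level $k$ to a cell of level $k+1$ if their distance is at most
$r_k$. A cell of level $k$ is linked to at most one cell of level $k+1$, because
$D_k+2r_k\leq r_{k+1}$. By the first inequality in \eqref{radii}, it cannot be
linked both to level $k-1$ and to level $k+1$. So each component of the graph of
links consists of one cell of some level $k$ and possibly some cells of level
$k-1$ linked to it. Call the union of these cells a \emph{piece of level $k$}.
It lies within $D_k$ of its cell of level $k$. Thus it has diameter at most
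$3D_k$, and its points satisfy $|x|\geq R_k-D_k$. There are finitely many pieces
of each level.

Let $x$ and $y$ belong to different pieces, and to cells of levels $k\leq k'$.
Then $d(x,y)>r_k$. For $k'=k$ this follows from the choice of
$\mathcal U^c_k$, for $k'=k+1$ from the absence of a link, and for $k'\geq k+2$
from \eqref{radii}. Since $r_k\to\infty$, condition (a) of Proposition
\ref{sparse} holds.

A piece of level $k$ lies in a left translate of $B_{3D_k}$, so it has a
$\rho$-contraction of duration $T_k$. If $k\geq1$, then \eqref{radii} gives
$T_k\leq|x|$ for every point $x$ of the piece. So (b) holds with
$C=\max\{1,T_0\}$. The contraction moves points by at most $\rho(1)T_k$, so for
$k\geq1$ every point of its image has length at least $k$. This proves (c).
\end{proof}

\section{Conical bicombings}\label{sec:conical}

\begin{mdef}[{cf.\ \cite{Lan}}]
A \emph{conical bicombing} on a metric space $X$ assigns to each pair $x,y$ a
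constant speed geodesic $\sigma_{xy}:[0,1]\to X$ from $x$ to $y$, such that
\[
d(\sigma_{xy}(\lambda),\sigma_{x'y'}(\lambda))
\leq(1-\lambda)\,d(x,x')+\lambda\,d(y,y').
\]
\end{mdef}

Such bicombings exist on $\mathrm{CAT}(0)$ spaces and on injective metric
spaces \cite{Lan}. Helly groups \cite{CCGHO} and hierarchically hyperbolic
groups \cite{HHP} are quasi-isometric to injective metric spaces. We do not
require $X$ to be proper.

In the next proof, a radial shrinking map takes the place of the asymptotic
dimension. This device goes back to \cite{HR} and is also used in
\cite{MNS,DeS}.

\begin{thm}\label{conical}
Let $\Gamma$ be a finitely generated group with one or two ends which is
quasi-isometric to a space with a conical bicombing. Then
$\ccat(\Gamma)<\infty$. If $\Gamma$ acts properly and cocompactly on a
contractible simplicial complex of dimension $d$, then $\ccat(\Gamma)\leq d$.
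\end{thm}

\begin{proof}
The two-ended case is clear, since $d\geq1$. Let $\Gamma$ be one-ended, let $X$
have a conical bicombing, and let $\phi:\Gamma\to X$ and $\psi:X\to\Gamma$ be
quasi-inverse quasi-isometries. Fix $o\in X$ and write $\|x\|=d(o,x)$.

\emph{A cover of $X$.}
Suppose that $\phi(\Gamma)$ is $a$-dense. Normalizing the functions
$x\mapsto\max\{0,a+1-d(x,\phi(g))\}$, $g\in\Gamma$, gives a partition of unity.
It defines a map from $X$ to a Rips complex $P_r(\Gamma)$, where $r\geq1$.

For the first assertion take $Y=P_r(\Gamma)$ and $d=\dim Y$. For the second let
$Y$ be the given complex. It is uniformly contractible, so an orbit map extends,
one skeleton at a time, to a continuous map $P_r(\Gamma)\to Y$ under which
simplices have uniformly bounded images. In both cases we obtain a coarse
equivalence $\kappa:X\to Y$. On each bounded set it is uniformly continuous and
has relatively compact image.

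For a simplex $\Delta$ of $Y$, let $Y_\Delta$ be the closed star of its
barycentre in the second barycentric subdivision. These compact sets form a
locally finite cover of $Y$, and those belonging to distinct simplices of equal
dimension are disjoint. The sets $Z_\Delta=\kappa^{-1}(Y_\Delta)$ cover $X$ and
have uniformly bounded diameter. A bounded set meets only finitely many of
them. For each $k$ there is therefore $\varepsilon_k\in(0,1]$ such that
\begin{equation}\label{gap}
d(x,y)\geq\varepsilon_k
\end{equation}
whenever $\|x\|,\|y\|\leq k$, $x\in Z_\Delta$ and $y\in Z_{\Delta'}$ for distinct
simplices $\Delta,\Delta'$ of equal dimension.

\emph{Shrinking.}
For $0\leq u\leq\|x\|$ let $\gamma_x(u)$ be the point of $\sigma_{ox}$ at
distance $u$ from $o$. Suppose that $\|x\|\geq\|y\|$ and $x\neq o$. Comparing
both points with $\sigma_{oy}(u/\|x\|)$ gives
\begin{equation}\label{cone}
d(\gamma_x(u),\gamma_y(v))\leq\frac{2u}{\|x\|}\,d(x,y)+|u-v|.
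\end{equation}
Put $R_0=0$, and choose $R_k\geq\max\{2R_{k-1},\,k(k+2)/\varepsilon_{k+1}\}$ for
$k\geq1$. Let $f:\R_+\to\R_+$ be the piecewise linear function with $f(R_k)=k$.
It is $1$-Lipschitz, it satisfies $f(u)\leq u$, and its slope on
$[R_{k-1},\infty)$ is at most $2/R_k$. Define
\[
s(x)=\gamma_x(f(\|x\|)).
\]
The map $s$ is proper. Fix $b>0$, and suppose that $d(x,y)\leq b$,
$\|y\|\leq\|x\|$ and $R_k\leq\|x\|\leq R_{k+1}$. For large $k$ we have
$\|y\|\geq R_{k-1}$, and \eqref{cone} gives
\begin{equation}\label{slow}
d(s(x),s(y))\leq\frac{2(k+2)b}{R_k}\leq\frac{2b}{k}\,\varepsilon_{k+1}
<\varepsilon_{k+1}.
\end{equation}

\emph{The categorical sets.}
Put $P_\Delta=(s\phi)^{-1}(Z_\Delta)$. These finite sets cover $\Gamma$. Fix
$c\in\{0,\dots,d\}$ and consider the nonempty $P_\Delta$ with $\dim\Delta=c$.
They are disjoint, and \eqref{gap} and \eqref{slow} show that they satisfy
condition (a) of Proposition \ref{sparse}.

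By \eqref{cone}, the map
\[
h(x,t)=\gamma_x\bigl(\max\{\|x\|-t,\ f(\|x\|)\}\bigr)
\]
is Lipschitz on $X\times\N$. It equals $s(x)$ for $t\geq\|x\|$. Choose
$z_\Delta\in\psi(Z_\Delta)$, and for $g\in P_\Delta$ put
\[
h_\Delta(g,t)=\begin{cases}g&t=0,\\
\psi h(\phi(g),t)&1\leq t\leq\|\phi(g)\|,\\
z_\Delta&t>\|\phi(g)\|.\end{cases}
\]
This map is within a uniform distance of $\psi h(\phi(g),t)$, because the sets
$Z_\Delta$ have uniformly bounded diameter. This proves (b). Moreover
$\|h(\phi(g),t)\|\geq\|s\phi(g)\|$, and a bounded set meets only finitely many
$Z_\Delta$. This proves (c). Proposition \ref{sparse} now gives a cover of
$\Gamma$ by $d+1$ categorical sets.
\end{proof}

\section{Sphere surgery and $\Out(F_n)$}\label{sec:out}

Let $n\geq2$, and let $M$ be the connected sum of $n$ copies of $S^1\times S^2$.
A \emph{sphere system} is a finite nonempty family of disjoint embedded spheres
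in $M$, none bounding a ball and no two isotopic. It is \emph{simple} if its
complementary components are simply connected. By Laudenbach's theorem
\cite{Lau}, homotopic spheres are isotopic, and a system is determined up to
isotopy by the set of homotopy classes of its spheres. We identify a system
with this set. A system containing a simple system is simple.

Let $\mathcal K$ be the graph whose vertices are the simple systems, two of them
being joined if one properly contains the other. It is the $1$-skeleton of the
spine of Outer space \cite[Appendix]{Hat}. So it is connected and locally
finite, and $\Out(F_n)$ acts on it properly and cocompactly.

Fix a maximal system $U=\{U_1,\dots,U_m\}$, which is simple. We use two facts
about Hatcher's normal form with respect to $U$ \cite[Section 1]{Hat}. Spheres
belonging to $U$ are understood to be pushed slightly off $U$.
\begin{enumerate}
\item[(N1)] Every system has a representative in normal form. It is transverse
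to $U$, and its subsystems are in normal form. In the universal cover
$\widetilde M$, a lift of one of its spheres meets a lift of $U_i$ in at most
one circle.
\item[(N2)] Two normal representatives of a sphere not belonging to $U$ are
joined by a homotopy which stays transverse to $U$ and moves the intersection
circles by an isotopy in $U$.
\end{enumerate}

Surgery along innermost discs in $U$ is how the sphere complex is contracted in
\cite{Hat}, and how exponential isoperimetric inequalities are proved in
\cite{HV}. Hensel, Osajda and Przytycki \cite{HOP} order the surgeries on a
finite set of spheres to prove dismantlability in the sphere graph. We also use
a common order. We keep both spheres produced by each surgery, so that simple
systems remain simple.

\subsection*{The time of a circle}

Let $E$ be the Cantor set of ends of $\widetilde M$. A lift of a sphere of a
system divides $\widetilde M$ into two sides, and $E$ into two nonempty clopen
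sets.

Distinct lifts of spheres of one system give distinct partitions of $E$.
Otherwise they would cobound a compact region and be homotopic. They would then
be translates of each other, so a nontrivial element of $F_n$ would preserve
the partition. This is impossible, since such an element acts on $E$ with
north--south dynamics.

Choose a dense sequence of distinct points $\xi_1,\xi_2,\dots$ in $E$, and put
\[
\mu=\sum_{k\geq1}2\cdot3^{-k}\,\delta_{\xi_k}.
\]
This probability measure takes distinct values on distinct clopen sets, and it
never takes the value $1/2$.

Fix a lift $\widetilde U_i$ of each $U_i$. Let $S$ be a sphere in normal form
and $c$ a circle of $S\cap U_i$. Its lift $\tilde c\subset\widetilde U_i$ lies
on a unique lift $\widetilde S$ of $S$. Let $W(c)$ be the side of
$\widetilde S$ whose set of ends $A(c)$ has measure less than $1/2$. By (N1),
exactly one of the two open discs of $\widetilde U_i\setminus\tilde c$ lies in
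$W(c)$. Let $D(c)\subset U_i$ be the image of its closure. The \emph{time} of
$c$ is
\[
\tau(c)=i+\mu(A(c)).
\]

\begin{lem}\label{times}
In a system in normal form, distinct circles have distinct times. If $c'$ lies
in the interior of $D(c)$, then $\tau(c')<\tau(c)$.
\end{lem}

\begin{proof}
The time determines $i$ and $A(c)$. These determine the lift $\widetilde S$,
and by (N1) they determine $c$.

For the second assertion, let $\widetilde S'$ be the lift containing
$\tilde c'$. By (N1) it differs from $\widetilde S$, so it lies in $W(c)$. Let
$W'$ be the side of $\widetilde S'$ containing the open disc bounded by
$\tilde c'$ inside the lift of $D(c)$. The circle $\tilde c$ lies on the other
side, and hence so does $\widetilde S$. Thus $W'\subset W(c)$. The set of ends
of $W'$ is a proper clopen subset of $A(c)$, so it has smaller measure. It
follows that $W'=W(c')$ and $\tau(c')<\tau(c)$.
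\end{proof}

\subsection*{The contraction}

Let $\Sigma$ be a simple system in normal form and let $t\geq0$. Perform surgery
on its circles of time at most $t$, in order of increasing time. Surgery on $c$
replaces an annulus around $c$ by two parallel copies of $D(c)$, one on each
side of $U_i$. It removes $c$ and creates no new intersections with $U$. By
Lemma \ref{times}, the interior of $D(c)$ is disjoint from the current family
of spheres when its turn comes. So the result is a family of disjoint embedded
spheres. Let $f_t(\Sigma)$ be the set of isotopy classes of those members which
do not bound balls.

\begin{lem}\label{surgery}
This defines maps $f_t$ on the vertices of $\mathcal K$ with the following
properties.
\begin{enumerate}
\item Each $f_t$ is $1$-Lipschitz.
\item $f_0(\Sigma)=\Sigma$ and $f_{m+1}(\Sigma)\subset U$.
\item If at most one circle of $\Sigma$ has its time in $(t,t']$, then
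$d(f_t(\Sigma),f_{t'}(\Sigma))\leq2$.
\end{enumerate}
\end{lem}

\begin{proof}
A surgery cuts a complementary component along a disc, and attaches a
$2$-handle to a complementary component. Both operations keep all components
simply connected. So does deleting an innermost sphere that bounds a ball, or
one of two adjacent parallel spheres. Thus $f_t(\Sigma)$ is a simple system.

Up to homotopy, the spheres which come from $S\in\Sigma$ are obtained by cutting
$S$ along its circles of time at most $t$ and capping each boundary circle $c$
with $D(c)$. This description does not involve the other spheres of $\Sigma$.
The homotopy in (N2) preserves the sets $A(c)$, hence the times and the chosen
discs, and it induces homotopies of the capped surfaces. So there are
well-defined sets of isotopy classes $f_t(S)$ such that
\[
f_t(\Sigma)=\bigcup_{S\in\Sigma}f_t(S).
\]
In particular $f_t$ is well defined and preserves inclusion. This proves (1).

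All times lie in $(0,m+1)$. After the last surgery every sphere is disjoint
from the maximal system $U$, so it bounds a ball or is parallel to a sphere of
$U$. This proves (2).

The two spheres created by one surgery can be pushed off the old sphere,
towards the side of the disc. In the situation of (3), the union
$f_t(\Sigma)\cup f_{t'}(\Sigma)$ is therefore a simple system containing both.
\end{proof}

\begin{thm}\label{out}
The group $\Out(F_n)$ has combable balls for every $n\geq2$. For $n\geq3$ it
satisfies $\ccat(\Out(F_n))\leq\asdim(\Out(F_n))$.
\end{thm}

\begin{proof}
Let $F$ be a finite set of vertices of $\mathcal K$. List the times of all
circles of all systems in $F$ as $t_1<\dots<t_N$, and put $t_0=0$. Define
\[
h(\Sigma,k)=\begin{cases}f_{t_k}(\Sigma)&k\leq N,\\U&k>N.\end{cases}
\]
For $\Sigma\in F$ we have $f_{t_N}(\Sigma)=f_{m+1}(\Sigma)$. Lemmas \ref{times}
and \ref{surgery} therefore give
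\[
d(h(\Sigma,k),h(\Sigma',l))\leq d(\Sigma,\Sigma')+2|k-l|
\]
for $\Sigma,\Sigma'\in F$. This bound does not depend on $F$, so the vertex set
of $\mathcal K$ has combable balls, and so does $\Out(F_n)$. For $n\geq3$ the
group is one-ended \cite{Vog}, and Theorem \ref{main} applies.
\end{proof}

\section{Products at infinity}\label{sec:cup}

Classical category is bounded below by the cup length. Here the appropriate
product is the cup product on complements of large balls. After a shift in
degree this is Roe's secondary product in coarse cohomology \cite{Roe}, whose
$K$-theory version is constructed in \cite{Wul}. We only need classes of degree
one, and we treat them directly.

\begin{lem}\label{lift}
Let $X$ be a proper geodesic space, $v\in X$, and let
$\theta:X\setminus\{v\}\to\R/\Z$ be continuous. Suppose that for each $c$ the
oscillation of $\theta$ on the $c$-ball about $x$ tends to zero as
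$x\to\infty$. If $A\subset X$ is categorical, then $\theta$ has a continuous
real lift on the open $1$-neighbourhood of $A$, outside a bounded set.
\end{lem}

\begin{proof}
Use the notation of Lemma \ref{track}, and put $q=j-p$. Choose $c\geq1$ such
that $|q(x)-q(y)|\leq c$ whenever $d(x,y)\leq2$. The oscillation of
$\theta\alpha$ on intervals of fixed length tends to zero. So for large $s_0$
it has a real lift $\varphi$ on $[s_0,\infty)$ with
$|\varphi(s)-\varphi(s')|<1/10$ for $|s-s'|\leq c$.

The map $G$ is coarse. Hence, for $x,y\in A$ far from $v$, the values of
$\theta$ at $G(x,t)$ and $G(y,u)$ are less than $1/10$ apart whenever
$d(x,y)\leq2$ and $|t-u|\leq1$. For such $x$ there is a unique sequence of real
lifts $\ell(x,t)$ of $\theta G(x,t)$, $t\in\N$, which has increments of absolute
value less than $1/10$ and eventually equals $\varphi(t+q(x))$.

If $d(x,y)\leq2$, then $|\ell(x,t)-\ell(y,t)|<1/10$ for large $t$. If this holds
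at $t+1$, then the difference at $t$ has absolute value less than $3/10$. It is
congruent modulo $1$ to a number of absolute value less than $1/10$, so it
equals that number. By descending induction the inequality holds at $t=0$.

On the open unit ball about $x$, choose the lift of $\theta$ within $1/10$ of
$\ell(x,0)$. These local lifts agree on overlaps.
\end{proof}

\begin{thm}
For every $d\geq2$ there is a one-ended right-angled Coxeter group $W$ such that
\[
d-1\leq\ccat(W)\leq\asdim(W)\leq d.
\]
It acts geometrically on a $\mathrm{CAT}(0)$ cube complex of dimension $d$. So
the bounds in Theorems \ref{main} and \ref{conical} are sharp up to one, for
one-ended groups of arbitrarily large dimension.
\end{thm}

\begin{proof}
Let $L$ be a flag triangulation of $(\R/\Z)^{d-1}$, and let $W$ be the
right-angled Coxeter group with nerve $L$. It is one-ended, and it acts
geometrically on its Davis complex $X$, a $d$-dimensional $\mathrm{CAT}(0)$ cube
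complex whose vertex links are copies of $L$ \cite{Dav}. We have
$\asdim(W)\leq d$ by \cite{Dra}. Theorem \ref{main} gives the middle inequality.

Fix a vertex $v$. Let $\pi:X\setminus\{v\}\to L$ send $x$ to the initial
direction of the geodesic from $v$ to $x$, and let
$\theta_1,\dots,\theta_{d-1}$ be its coordinates. By comparison of angles, these
functions satisfy the hypothesis of Lemma \ref{lift}.

Suppose that $X$ is a union of categorical sets $A_1,\dots,A_{d-1}$. For a
sufficiently large closed ball $B$ about $v$, the open $1$-neighbourhoods of the
$A_i$ give an open cover of $X\setminus B$, and
$[\theta_i]\in H^1(X\setminus B;\Z/2)$ vanishes on its $i$th member. Hence
\begin{equation}\label{cup}
\pi^*\omega=[\theta_1]\smile\dots\smile[\theta_{d-1}]=0
\quad\text{on }X\setminus B,
\end{equation}
where $\omega$ generates $H^{d-1}(L;\Z/2)$.

Let $Q$ be the sum modulo $2$ of the $d$-cubes meeting $B$. Every
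$(d-1)$-cube lies in exactly two $d$-cubes, so $\partial Q$ is a cycle in
$X\setminus B$. In $X\setminus\{v\}$ it is homologous to the boundary of the sum
of the $d$-cubes containing $v$. The map $\pi$ takes this last boundary
homeomorphically onto $L$. Thus $\langle\pi^*\omega,\partial Q\rangle=1$, which
contradicts \eqref{cup}. We conclude that $\ccat(W)\geq d-1$.
\end{proof}

\end{document}
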